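\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,cite}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection-\Alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{{\mathsf T}}
\newcommand{\K}{{\mathsf K}}
\newcommand{\bbL}{\mathbb L}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\tC}{\widetilde{\mathcal C}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\KM}{\mathrm{KM}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

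\title{Second-moment Geometry of Output-feedback Orbits:\\
Almost Global Linear Convergence of LQG Policy Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Riemannian gradient descent for the linear-quadratic Gaussian (LQG)
problem on the orbit space of full-order minimal controllers. Kraisler and
Mesbahi proved local linear convergence under the Krishnaprasad--Martin metric,
assuming that the optimal controller is minimal and has a nondegenerate Hessian
modulo similarity. We construct an explicit metric and retraction from
closed-loop second moments for which both assumptions and the locality can be
dropped. For every plant meeting the standard LQG conditions, and from almost
every stabilizing controller, descent on the unmodified cost with a generic
small constant step converges to the optimal value at a linear rate. We then
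return to the Krishnaprasad--Martin method. We show that its Hessian assumption
follows from minimality, and that it converges linearly from every controller
whose cost is below the optimal reduced-order cost. A scalar example shows that
this level cannot be raised.
\end{abstract}

\section{Introduction}

Direct policy optimization (PO) designs a feedback law by running a descent
method on a family of stabilizing controllers. For the linear-quadratic
regulator, such methods converge globally and linearly \cite{fazel}. The
linear-quadratic Gaussian (LQG) problem is harder, because its cost is not
coercive, is constant along similarity orbits, and can have degenerate saddle
points \cite{tang}.

Much is now known about this landscape. Minimal stationary points are globally
optimal \cite{tang}, and so are stationary points that are nondegenerate in the
sense of \cite{benign}. Recently, Zheng and Tang \cite{zt} showed that all
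full-order local minima are global. These results do not determine where a
descent method converges. Umenberger et al.\ \cite{umen} obtained a global
$O(1/t)$ rate for output estimation by regularizing the cost. For LQG itself,
there are guarantees for a search over transfer functions of unrestricted order
\cite{li}. There are also guarantees for discrete-time history-based policies,
up to errors caused by injected noise or truncation \cite{sadamoto,fallah}.

The closest work to ours is that of Kraisler and Mesbahi \cite{km}. They equip
the orbit space of minimal full-order controllers with the Krishnaprasad--Martin
(KM) metric and analyze Riemannian gradient descent (RGD). Their main theorem
gives linear convergence, with a small constant step, from an unspecified
neighborhood of the optimal orbit $[\K^*]$. It assumes that $\K^*$ is minimal
and that the kernel of the Hessian at $\K^*$ is the tangent space of the orbit.
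They support the latter condition by experiments.

In this paper, we remove both assumptions and replace the neighborhood by an
open set of full measure (Theorem~\ref{thm:main}). The algorithm is still
deterministic RGD on the orbit space, with no penalty, perturbation or added
controller states. Only the metric and retraction change. With step size $s$,
the optimality gap after $t$ steps is $O(e^{-st/2})$, even if $\K^*$ is neither
controllable nor observable. We also determine how far the original algorithm
reaches (Theorem~\ref{thm:km}). Its Hessian assumption is redundant, and it
converges on every sublevel set below the optimal reduced-order cost. Above that
level it can fail on an open set for every choice of step sizes, so some change
of the algorithm is necessary.

Several classical ideas enter the construction. Our coordinates are an equality
version of the convexifying variables of \cite{scherer}. The notion of
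informativity and the function $\tr Z^{-1}$ come from \cite{umen}, where that
function is a regularizer. Here it appears only in the metric. One block of our
update is a damped Kleinman iteration \cite{kleinman}. The other uses a Hessian
metric \cite{abb}; see \cite{giessler} for a recent use of such metrics in state
feedback. The observation that such gradient flows track barrier paths goes back
to the study of affine scaling \cite{bl,am}. The main new difficulty is to keep
a constant step size while the iterates approach an optimum on the boundary of
the coordinate domain.

\section{Preliminaries and Notation}

Consider the plant
\[
\dot x=Ax+Bu+w,\qquad y=Cx+v,
\]
with $x\in\bbR^n$, $u\in\bbR^m$, $y\in\bbR^p$, and independent white noises of
intensities $W\succeq0$ and $V\succ0$. The cost weights are $Q\succeq0$ and
$R\succ0$. As in \cite{km}, we assume throughout that $(A,B)$ and $(A,W^{1/2})$
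are controllable and that $(A,C)$ and $(A,Q^{1/2})$ are observable. We write
$|\cdot|$ for the Frobenius norm and $c$ for positive constants that may change
from line to line. For Hurwitz $M$ and symmetric $N$, let $\bbL(M,N)$ be the
solution $S$ of $MS+SM^\T+N=0$.

A controller $\K=(A_\K,B_\K,C_\K)$ acts by $\dot\xi=A_\K\xi+B_\K y$,
$u=C_\K\xi$. It is stabilizing if the matrix $A_\cl$ below is Hurwitz. Its
stationary covariance is then
\begin{equation}\label{eq:cov}
\mat{X_{11}&X_{12}\\X_{21}&X_{22}}
=\bbL\bigl(A_\cl,\diag(W,B_\K VB_\K^\T)\bigr),
\qquad A_\cl=\mat{A&BC_\K\\B_\K C&A_\K},
\end{equation}
and its cost is $J(\K)=\tr(QX_{11})+\tr(RC_\K X_{22}C_\K^\T)$. Let $\tC_n$ be
the open set of stabilizing controllers of order $n$, and $\tC_n^{\min}$ the
subset of minimal ones. The quotient of $\tC_n^{\min}$ by the similarities
$\K\mapsto(SA_\K S^{-1},SB_\K,C_\K S^{-1})$ is a smooth manifold $\cC_n^{\min}$
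\cite[\S IV]{km}.

Let $P^*,\Sigma^*\succ0$ be the stabilizing solutions of
\[
A^\T P+PA+Q=PBR^{-1}B^\T P,\qquad
A\Sigma+\Sigma A^\T+W=\Sigma C^\T V^{-1}C\Sigma.
\]
Put $G^*=-R^{-1}B^\T P^*$, $L^*=\Sigma^*C^\T V^{-1}$ and $A^*=A+BG^*$. The
controller $\K^*=(A^*-L^*C,L^*,G^*)$ is optimal among controllers of all orders,
with cost $J^*=\tr(P^*W)+\tr(G^{*\T}RG^*\Sigma^*)$ \cite[Ch.~14]{zdg}. Starred
quantities are used only in the analysis. We need three known facts.

\begin{itemize}
\item[(F1)] If $S,N\succeq0$, $MS+SM^\T+N=0$ and $(M,N^{1/2})$ is controllable,
then $M$ is Hurwitz and $S\succ0$ \cite[Ch.~3]{zdg}. The controllability
condition holds when $M=A-LC$ and $N\succeq W+LVL^\T$.
\item[(F2)] Every stationary point of $J$ in $\tC_n^{\min}$ has cost $J^*$
\cite[Thm.~6]{tang}.
\item[(F3)] There is a proper rational matrix $\mathbf M$ such that the transfer
functions of stabilizing strictly proper controllers are exactly
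$\mathbf M_{11}+\mathbf M_{12}\Upsilon(I-\mathbf M_{22}\Upsilon)^{-1}\mathbf M_{21}$
with $\Upsilon\in\mathcal{RH}_2$. The corresponding cost is
$J^*+\|\Upsilon\|_{\mathcal H_2}^2$, and $\Upsilon$ is a fixed linear fractional
function of the controller \cite[Chs.~12, 14]{zdg}.
\end{itemize}
Facts (F2) and (F3) are used only in \S\ref{sec:km}.

\subsection{Riemannian gradient descent}

A retraction on a manifold $\cM$ is a smooth map $\mathcal R$ from an open
neighborhood of the zero section of $T\cM$ to $\cM$, such that
$t\mapsto\mathcal R_q(tv)$ starts at $q$ with velocity $v$. Given a metric with
gradient operator $\nabla$, RGD is the recursion
$q_{t+1}=\mathcal R_{q_t}(-s\nabla J(q_t))$.

To describe the method of \cite{km}, set $B_\cl=\diag(I_n,B_\K)$ and
$C_\cl=\diag(C,C_\K)$. Let $W_c,W_o$ be the controllability and observability
Gramians of $(A_\cl,B_\cl,C_\cl)$. For weights $c_1>0$ and $c_2,c_3\ge0$, the KM
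metric is
\[
\|\delta\K\|_{\KM}^2=c_1\tr(W_o\,\delta A_\cl W_c\,\delta A_\cl^\T)
+c_2\tr(\delta B_\cl^\T W_o\,\delta B_\cl)
+c_3\tr(\delta C_\cl W_c\,\delta C_\cl^\T).
\]
It is a similarity-invariant Riemannian metric on $\tC_n^{\min}$
\cite[\S III]{km}. Hence the update
\begin{equation}\label{eq:km}
\K_{t+1}=\K_t-s_t\nabla^{\KM}J(\K_t)
\end{equation}
commutes with similarities.

\section{Direct PO for LQG in Second Moments}\label{sec:alg}

Following \cite{umen}, call $\K\in\tC_n$ \emph{informative} if $X_{12}$ is
invertible. This forces $X_{22}\succ0$. To such a controller we attach the
similarity-invariant triple
\begin{equation}\label{eq:chart}
q(\K)=(X,F,L):=\bigl(X_{11},\;C_\K X_{21},\;X_{12}X_{22}^{-1}B_\K\bigr).
\end{equation}
The upper left block of the Lyapunov equation in \eqref{eq:cov} says that
$z:=(X,F)$ lies in the affine space
\[
\cA:=\{(X,F):X=X^\T,\ AX+XA^\T+BF+F^\T B^\T+W=0\}.
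\]
Call $L$ stabilizing if $A-LC$ is Hurwitz. For such $L$, put
$\Sigma=\Sigma_L:=\bbL(A-LC,W+LVL^\T)$. Define
\[
\cD:=\{(X,F,L):(X,F)\in\cA,\ L\text{ stabilizing},\ Z:=X-\Sigma_L\succ0\}.
\]
On $\cD$ we use the functions
\[
G:=FZ^{-1},\quad E:=L-\Sigma C^\T V^{-1},\quad
\Gamma:=\bbL\bigl((A-LC)^\T,G^\T RG\bigr),\quad
\beta:=\tr Z^{-1},\quad \mu:=|E|^{1/2}.
\]
The residual $E$ vanishes exactly when $L=L^*$. We also set
\begin{align}
\kappa(q)&:=\bigl(A+BG-LC-EVL^\T Z^{-1},\;L,\;G\bigr),\label{eq:kappa}\\
J(q)&:=\tr(QX)+\tr(RFZ^{-1}F^\T).\label{eq:J}
\end{align}
Finally, let
\[
\cD':=\{q\in\cD:E\neq0\},\qquad
\cM:=\{q\in\cD':\Gamma\succ0,\ \kappa(q)\text{ is minimal}\}.
\]
In \S\ref{sec:orbit} we show that \eqref{eq:chart} identifies $\cM$ with an open
subset of $\cC_n^{\min}$ of full measure. There $\kappa$ recovers the controller
and \eqref{eq:J} is its cost.

\subsection{The second-moment metric}

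Let $\partial_z$ denote differentiation along $\cA$ with $L$ fixed, and put
$H:=\partial_z^2J+\mu\,\partial_z^2\beta$. For $d=(\delta X,\delta F)$ tangent
to $\cA$,
\begin{equation}\label{eq:H}
H[d,d]=2\,\bigl|R^{1/2}(\delta F-G\,\delta X)Z^{-1/2}\bigr|^2
+2\mu\,\bigl|Z^{-1/2}\delta X\,Z^{-1}\bigr|^2.
\end{equation}
This form is positive definite on $\cD'$. We give $\cM$ the metric and
retraction
\begin{equation}\label{eq:metric}
\|(d,\delta L)\|_q^2:=H[d,d]+\tr(\delta L^\T\Gamma\,\delta L\,V),
\qquad \mathcal R_q(v):=q+v.
\end{equation}
The retraction is defined whenever $q+v\in\cM$. Both are coordinate-invariant by
construction, and neither has a tuning parameter.

\subsection{The gradient}

Varying $L$ with $z$ fixed gives
\begin{equation}\label{eq:dSigma}
\delta\Sigma=\bbL(A-LC,\delta L\,VE^\T+EV\delta L^\T),\qquad
\delta J=\tr(G^\T RG\,\delta\Sigma)=2\tr(\delta L^\T\Gamma EV).
\end{equation}
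Hence $\nabla J=(H^{-1}\partial_zJ,\,2E)$. This vector field extends to a
real-analytic vector field on all of $\cD'$. Algorithm~\ref{alg} is the
resulting RGD.

\begin{algorithm}[h]
\caption{RGD in the second-moment metric}\label{alg}
\begin{algorithmic}
\Require an informative $\K\in\tC_n$ with $q_0:=q(\K)\in\cM$, and a step size $s>0$
\For{$t=0,1,2,\dots$}
\State $\K_t\gets\kappa(q_t)$
\State $z_{t+1}\gets z_t-s\,H(q_t)^{-1}\partial_zJ(q_t)$
\State $L_{t+1}\gets L_t-2s\,E(q_t)$
\EndFor
\end{algorithmic}
\end{algorithm}

Each step solves one $n\times n$ Lyapunov equation and minimizes one quadratic
function on a space of dimension $nm$. Like \eqref{eq:km}, the method uses the
plant matrices.

\section{Coordinates on the Orbit Space}\label{sec:orbit}

We now justify the identification made above.

\begin{lemma}\label{lem:chart}
If $\K\in\tC_n$ is informative, then $q(\K)\in\cD$, the controller
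$\kappa(q(\K))$ is similar to $\K$, and $J(q(\K))=J(\K)$. Conversely, if
$q\in\cD$ and $\kappa(q)$ is controllable, then $\kappa(q)$ is stabilizing and
informative, and its triple \eqref{eq:chart} is $q$.
\end{lemma}

\begin{proof}
Consider a controller $(A_\K,L,G)$ and a symmetric matrix
$\mathbf X=\left[\begin{smallmatrix}X&Z\\Z&Z\end{smallmatrix}\right]$. In the
state coordinates $(e,\xi)=(x-\xi,\xi)$, this matrix becomes $\diag(\Sigma,Z)$
with $\Sigma=X-Z$. With $N:=A+BG-LC-A_\K$, the closed loop reads
\[
\dot e=(A-LC)e+N\xi+w-Lv,\qquad \dot\xi=LCe+(A_\K+LC)\xi+Lv.
\]
The $(e,e)$ and $(e,\xi)$ blocks of the closed-loop Lyapunov equation for
$\mathbf X$ are
\begin{equation}\label{eq:blocks}
(A-LC)\Sigma+\Sigma(A-LC)^\T+W+LVL^\T=0,\qquad NZ=(LV-\Sigma C^\T)L^\T.
\end{equation}
The sum of all four blocks is the equation $(X,GZ)\in\cA$. So $\mathbf X$ solves
the Lyapunov equation if and only if \eqref{eq:blocks} holds and $(X,GZ)\in\cA$.

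If $\K$ is informative, the similarity $S=X_{12}X_{22}^{-1}$ brings its
covariance to the form $\mathbf X$, with $Z=X_{12}X_{22}^{-1}X_{21}\succ0$ and
$\Sigma\succeq0$. By \eqref{eq:blocks} and (F1), $L$ is stabilizing,
$\Sigma=\Sigma_L$, and the transformed controller is \eqref{eq:kappa}. Its cost
is \eqref{eq:J}.

Conversely, for $q\in\cD$ the matrix $\mathbf X\succ0$ solves the Lyapunov
equation of $\kappa(q)$. Suppose that a left eigenvector $(v_1,v_2)$ of $A_\cl$
annihilates $\diag(W,LVL^\T)$. Then $v_2L=0$, so $v_1A=\lambda v_1$ and
$v_1W=0$, which gives $v_1=0$. Controllability of $\kappa(q)$ then gives
$v_2=0$, a contradiction. By (F1), $A_\cl$ is Hurwitz, and $\mathbf X$ is its
covariance.
\end{proof}

Thus \eqref{eq:chart} and $q\mapsto[\kappa(q)]$ are mutually inverse smooth maps
between the informative orbits in $\cC_n^{\min}$ and the set
$\{q\in\cD:\kappa(q)\text{ is minimal}\}$.

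\begin{lemma}\label{lem:generic}
The informative controllers with $q(\K)\in\cM$ form an open subset of $\tC_n$.
Its complement lies in the zero set of a nonzero polynomial.
\end{lemma}

\begin{proof}
The requirements are minimality, informativity, $E\ne0$ and $\det\Gamma\neq0$.
Each is the nonvanishing of a rational function of $\K$, so it suffices to show
that each holds somewhere. For minimality this is clear.

First, $(A+BG,L^*)$ is controllable for some $G$, by the usual proof of
Heymann's lemma. Indeed, $L^*\neq0$, so we can take $x_1\ne0$ in its range.
Suppose $x_1,\dots,x_k$ are independent, with $k<n$ and $x_{i+1}=Ax_i+Bu_i$.
Some vector $Ax_k+Bu_k$ lies outside their span, since otherwise the span would
be $A$-invariant and contain the range of $B$. Continue until $k=n$, and choose
$G$ with $Gx_i=u_i$ for $i<n$.

Controllability therefore holds for generic $G$, and so for some $G_0$ with
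$A+BG_0$ Hurwitz. For $(G,L)$ near $(G_0,L^*)$, put
\[
Z=\bbL(A+BG,\;A\Sigma_L+\Sigma_LA^\T+W).
\]
At $L=L^*$ the second argument is $L^*VL^{*\T}$. Hence $Z\succ0$ near
$(G_0,L^*)$, and $q=(Z+\Sigma_L,GZ,L)$ lies in $\cD$. At $(G_0,L^*)$ the
controller $\kappa(q)=(A+BG_0-L^*C,L^*,G_0)$ is controllable, so the same holds
nearby. By Lemma~\ref{lem:chart}, all these controllers are stabilizing and
informative. A generic pair $(G,L)$ has $L\ne L^*$ and $(A-LC,G)$ observable,
because $A-LC$ can be given distinct eigenvalues. For such a pair, $E\neq0$ and
$\Gamma\succ0$.
\end{proof}

For the analysis we center $\cA$ at the optimum. Put
$Z^*=\bbL(A^*,L^*VL^{*\T})$. Its range is the controllable subspace of
$(A^*,L^*)$, so $Z^*\succ0$ if and only if $\K^*$ is controllable. In that case
$q^*:=(\Sigma^*+Z^*,G^*Z^*,L^*)$ lies in $\cD$, and $\kappa(q^*)=\K^*$.

\begin{lemma}\label{lem:gap}
The map $z\mapsto\Delta:=F-G^*(X-\Sigma^*)$ is an affine bijection from $\cA$ to
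$\bbR^{m\times n}$. With $\cL(\Delta):=\bbL(A^*,B\Delta+\Delta^\T B^\T)$, we
have on $\cD$
\begin{align}
Z&=Z^*+\cL(\Delta)-(\Sigma-\Sigma^*),\label{eq:Z}\\
J-J^*&=\tr\bigl(G^{*\T}RG^*(\Sigma-\Sigma^*)\bigr)
+\bigl|R^{1/2}\bigl(\Delta+G^*(\Sigma-\Sigma^*)\bigr)Z^{-1/2}\bigr|^2.
\label{eq:gap}
\end{align}
\end{lemma}

\begin{proof}
By the filter Riccati equation, the equation of $\cA$ is equivalent to
$X=\Sigma^*+Z^*+\cL(\Delta)$. This gives the bijection and \eqref{eq:Z}. Next,
multiply the equation of $\cA$ by $P^*$ and take traces. The control Riccati
equation gives
\[
\tr(QX)=\tr(P^*W)+\tr(G^{*\T}RG^*X)-2\tr(G^{*\T}RF).
\]
Insert this in \eqref{eq:J}, write $X=\Sigma+Z$, and complete the square in
$F-G^*Z=\Delta+G^*(\Sigma-\Sigma^*)$.
\end{proof}

From now on we use $\Delta$ as the coordinate on $\cA$, so that $\partial_zJ$
and $\partial_z\beta$ are $m\times n$ matrices. The direction
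$H^{-1}\partial_zJ$ does not depend on the choice of affine coordinates.

\section{Convergence Analysis}\label{sec:conv}

Our main result places no condition on $\K^*$. By Lemma~\ref{lem:generic}, it
applies to almost every stabilizing initial controller.

\begin{theorem}\label{thm:main}
Let $\cU$ be any compact subset of $\cM$. There are $s_0,c>0$ with the following
property. For each $q_0\in\cU$ and all but countably many $s\in(0,s_0)$, the
iterates of Algorithm~\ref{alg} remain in $\cM$. The controllers $\K_t$ are then
stabilizing and minimal, their costs are nonincreasing, and
\[
J(\K_t)-J^*\le c\,e^{-st/2}\qquad\text{for all }t\ge0.
\]
If $\K^*$ is controllable, then in addition
$\limsup_{t\to\infty}|\K_t-\K^*|^{1/t}\le1-s$.
\end{theorem}

The proof works in the larger set $\cD'$ and follows the residual
\[
\zeta:=\partial_zJ+\mu\,\partial_z\beta.
\]
We first show that $\zeta$ decays along the gradient flow. We then rescale the
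problem near the optimum, which removes the singularity caused by $\ker Z^*$.
This produces an open region that the flow must enter and that the discrete
iteration cannot leave. We start with the update of $L$. A superscript $+$
denotes the result of one step.

\begin{lemma}\label{lem:filter}
Let $L$ be stabilizing and $s\in[0,1]$. Then $L^+=L-2sE$ is stabilizing, and
\begin{align}
\Sigma-\Sigma^+&=4s(1-s)\,\bbL(A-L^+C,EVE^\T)\succeq0,\label{eq:klein}\\
0\preceq\bbL\bigl(A-LC,(L-L^*)V(L-L^*)^\T\bigr)
&=\Sigma-\Sigma^*\preceq\bbL(A-L^*C,EVE^\T).\label{eq:sand}
\end{align}
\end{lemma}

\begin{proof}
For any $L'$, completing the square gives
\[
(A-L'C)\Sigma+\Sigma(A-L'C)^\T+W+L'VL'^\T+N=0,
\]
where $N=EVE^\T-(E+L'-L)V(E+L'-L)^\T$. For $L'=L^+$ we have
$N=4s(1-s)EVE^\T$, so $L^+$ is stabilizing by (F1). For every stabilizing $L'$,
subtracting the equation for $\Sigma_{L'}$ yields
$\Sigma_L-\Sigma_{L'}=\bbL(A-L'C,N)$. Apply this to the pairs $(L,L^+)$,
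$(L^*,L)$ and $(L,L^*)$.
\end{proof}

In particular, $J\ge J^*$ on $\cD$ by \eqref{eq:gap}, and
\begin{equation}\label{eq:small}
\Sigma-\Sigma^*=O(|E|^2),\qquad L-L^*=E+O(|E|^2).
\end{equation}

\begin{lemma}\label{lem:descent}
Let $q\in\cD'$ and $s\in[0,1]$. If $X^+-\Sigma\succeq Z/2$, then $q^+\in\cD$ and
$J(q^+)\le J(q)$.
\end{lemma}

\begin{proof}
Write $d=(\delta X,\delta F)=-H^{-1}\partial_zJ$ and $Z_s=X^+-\Sigma$. Since
$F^+=GZ_s+s(\delta F-G\delta X)$, we have exactly
\[
J(z^+,L)=J(q)-sH[d,d]+s^2\bigl|R^{1/2}(\delta F-G\delta X)Z_s^{-1/2}\bigr|^2.
\]
The last term is at most $s^2H[d,d]$ by \eqref{eq:H}. By \eqref{eq:klein},
$Z^+\succeq Z_s$, so passing from $L$ to $L^+$ does not raise the cost.
\end{proof}

The next lemma is the global part of the argument.

\begin{lemma}\label{lem:flow}
From any point of $\cD'$, the solution of $\dot z=-H^{-1}\partial_zJ$,
$\dot L=-2E$ exists in $\cD'$ for all times $\tau\ge0$. Along it, $e^\tau\mu$
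stays between two positive constants, and
$|\zeta|=O\bigl((1+\tau)e^{-\tau}\bigr)$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on the initial point.

\emph{Step 1: the gain $L$.} The equation for $L$ is autonomous, and
$\dot\Sigma=-4\,\bbL(A-LC,EVE^\T)\preceq0$ by \eqref{eq:dSigma}. The set of
stabilizing $L$ with $\Sigma_L\preceq\Sigma(0)$ is compact. It is bounded
because $LVL^\T$ is the only quadratic term in the equation for $\Sigma_L$, and
it is closed by (F1). So $L(\tau)$ exists for all $\tau\geq 0$.

On this compact set, taking traces in the Lyapunov equation shows that
$\tr\bbL(A-LC,N)\ge c\tr N$ for all $N\succeq0$. With \eqref{eq:sand}, we get
\[
\tfrac{d}{d\tau}\tr(\Sigma-\Sigma^*)\le-c\tr(\Sigma-\Sigma^*),\qquad
|L-L^*|^2\le c\tr(\Sigma-\Sigma^*).
\]
Hence $E$ decays exponentially. Moreover,
$\dot E=-2E-\dot\Sigma C^\T V^{-1}=-2E+O(|E|^2)$. So $E$ never vanishes, and
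$\frac{d}{d\tau}\log|E|=-2+O(|E|)$. This proves the claim about $e^\tau\mu$ and
gives
\begin{equation}\label{eq:clock}
\dot\mu=-\mu+O(\mu^3),\qquad \dot\Sigma=O(\mu^4).
\end{equation}

\emph{Step 2: a lower bound on $Z$.} As long as the solution exists,
\[
\dot J=-H[\dot z,\dot z]+\tr(G^\T RG\dot\Sigma)\le-H[\dot z,\dot z].
\]
Thus $\int H[\dot z,\dot z]\,d\tau\le J(0)-J^*$. Since $\Sigma$ is bounded,
\eqref{eq:Z} gives $|Z|\le c(1+|\Delta|)$. Then \eqref{eq:gap} shows that
$\Delta$ is bounded. By $\dot\Sigma\preceq0$, the Cauchy--Schwarz inequality and
\eqref{eq:H},
\[
\dot\beta\le-\tr(Z^{-2}\dot X)\le\beta^{1/2}|Z^{-1/2}\dot XZ^{-1}|
\le\beta^{1/2}\bigl(H[\dot z,\dot z]/(2\mu)\bigr)^{1/2}.
\]
Integrating and using Cauchy--Schwarz again, we obtain
$\beta(\tau)^{1/2}\le\beta(0)^{1/2}+c\bigl(\int_0^\tau\mu^{-1}\bigr)^{1/2}$.
Also $|G|^2\le c\beta\tr(RGZG^\T)\le c\beta J(0)$. Therefore
\begin{equation}\label{eq:apriori}
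\beta\le c/\mu,\qquad |G|^2\le c/\mu.
\end{equation}
On bounded time intervals the solution thus stays in a compact subset of $\cD'$.
So it exists for all $\tau\geq0$.

\emph{Step 3: the residual.} Regard $\zeta$ as a function of $(z,\mu,\Sigma)$.
Since $H\dot z=-\partial_zJ$,
\[
\dot\zeta=-\zeta+(\dot\mu+\mu)\,\partial_z\beta+\partial_\Sigma\zeta[\dot\Sigma].
\]
The derivatives $\partial_zJ$ and $\partial_z\beta$ are the images of
$(Q-G^\T RG,\,2RG)$ and $(-Z^{-2},0)$ under a fixed linear map. At fixed $z$, a
variation $\dot\Sigma$ changes $G$ by $G\dot\Sigma Z^{-1}$. By \eqref{eq:clock}
and \eqref{eq:apriori},
\[
|\dot\zeta+\zeta|\le c\mu^3\beta^2+c\mu^4\bigl((1+|G|^2)\beta+\mu\beta^3\bigr)
\le c\mu\le ce^{-\tau}.
\]
Integrating $\frac{d}{d\tau}(e^\tau\zeta)$ completes the proof.
\end{proof}

We now rescale. Split $\bbR^n$ orthogonally into the range and the kernel of
$Z^*$, and index blocks by $1$ and $2$ accordingly. The second block is absent
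if $Z^*\succ0$. The first subspace is $A^*$-invariant, so $A^*_{21}=0$. Hence
$(A^*_{22},B_2)$ is controllable, and for $\Delta=[\Delta_1\ \Delta_2]$,
\begin{equation}\label{eq:22}
\cL(\Delta)_{22}=\bbL(A^*_{22},B_2\Delta_2+\Delta_2^\T B_2^\T).
\end{equation}
For a parameter $\rho>0$, put $D=\diag(I,\rho I)$ and
$\bar D=\rho D^{-1}=\diag(\rho I,I)$. Introduce $Y$ and $\theta=(\rho,\Xi)$ by
\[
\Delta=\rho YD=[\rho Y_1\ \ \rho^2Y_2],\qquad \Sigma-\Sigma^*=\rho^2\Xi.
\]
By \eqref{eq:Z} and \eqref{eq:22}, the matrix $\hat Z:=D^{-1}ZD^{-1}$ equals
\[
\hat Z(Y,\theta)=
\mat{Z^*_{11}+\rho\,\cL([Y_1\ \rho Y_2])_{11}&\cL([Y_1\ \rho Y_2])_{12}\\
\cL([Y_1\ \rho Y_2])_{21}&\cL([0\ Y_2])_{22}}-\bar D\,\Xi\,\bar D.
\]
This is a polynomial in $(Y,\theta)$ and is affine in $Y$. Define
\[
\varphi_J:=\tr(G^{*\T}RG^*\Xi)+\bigl|R^{1/2}(Y+G^*\Xi\bar D)\hat Z^{-1/2}\bigr|^2,
\quad \varphi_\beta:=\tr(\bar D^2\hat Z^{-1}),
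\quad \varphi:=\varphi_J+\varphi_\beta.
\]
These functions are convex in $Y$. They are smooth in $(Y,\theta)$ wherever
$\hat Z\succ0$, \emph{including at} $\theta=0$. By \eqref{eq:gap}, for every
choice of $\rho>0$,
\begin{equation}\label{eq:scale}
J-J^*=\rho^2\varphi_J,\qquad \rho^4\beta=\rho^2\varphi_\beta.
\end{equation}

\begin{lemma}\label{lem:limit}
There are a closed ball $\cB\subset\bbR^{m\times n}$ and numbers
$\epsilon,\theta_0\in(0,1)$ such that the following holds for
$|\theta|\le\theta_0$. On $\cB$ we have $\hat Z\succ0$ and
$\partial_Y^2\varphi\succ0$. Every $Y$ with $\hat Z(Y,\theta)\succ0$ and
$|\partial_Y\varphi(Y,\theta)|<\epsilon$ lies in $\cB$.
\end{lemma}

\begin{proof}
We first show that $\varphi(\cdot,0)$ has a minimizer and a positive definite
Hessian. If $Z^*\succ0$, this function is $|R^{1/2}Y(Z^*)^{-1/2}|^2$, and the
claim is clear. So assume that the second block is present.

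To see that the domain is nonempty, choose $G_2$ so that $M=A^*_{22}+B_2G_2$ has
distinct eigenvalues on the imaginary axis. Then $M$ is similar to a real
skew-symmetric matrix, so $MS+SM^\T=0$ for some $S\succ0$. For $Y=[0\ \ G_2S]$,
\eqref{eq:22} gives $\hat Z(Y,0)=\diag(Z^*_{11},S)\succ0$.

At $\theta=0$ the block $\hat Z_{11}=Z_{11}^*\succ0$ is constant, and
$\varphi_\beta$ is the trace of the inverse of its Schur complement. So
$\varphi_\beta\to\infty$ at the boundary of the domain. Also
$\varphi_J\ge c|Y|^2/(1+|Y|)$. A minimizer therefore exists.

As in \eqref{eq:H}, the Hessian in a direction $\delta Y$ is
\[
2\bigl|R^{1/2}(\delta Y-Y\hat Z^{-1}\delta\hat Z)\hat Z^{-1/2}\bigr|^2
+2\bigl|\hat Z^{-1/2}\delta\hat Z\,\hat Z^{-1}\diag(0,I)\bigr|^2,
\]
where $\delta\hat Z_{11}=0$. Suppose that it vanishes. The second term gives
$\delta\hat Z_{12}(\hat Z^{-1})_{22}=0$, so $\delta\hat Z_{12}=0$. It then gives
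$\delta\hat Z_{22}(\hat Z^{-1})_{22}=0$, so $\delta\hat Z=0$. The first term now
gives $\delta Y=0$.

Let $\cB$ be a closed ball inside the domain, centered at the minimizer. On its
boundary, the outward radial derivative of $\varphi(\cdot,0)$ exceeds some
$\epsilon\in(0,1)$. By compactness, this bound and the two positivity statements
persist for small $\theta$. By convexity, the radial derivative also exceeds
$\epsilon$ at all points of the domain outside $\cB$.
\end{proof}

At a point $q\in\cD'$ we choose the scale $\rho:=\mu^{1/4}=|E|^{1/8}$. Then
$\Xi=O(\rho^{14})$ by \eqref{eq:small}, and \eqref{eq:scale} gives
\begin{equation}\label{eq:g}
g:=\partial_Y\varphi=[\rho^{-1}\zeta_1\ \ \zeta_2].
\end{equation}

\begin{lemma}\label{lem:trap}
There are $\rho_0,s_1,c>0$, depending only on the problem data, such that the
open set
\[
\cN:=\{q\in\cD':\rho<\rho_0,\ |g|<\epsilon\}
\]
is invariant under every step of size $s\in(0,s_1]$. For $q\in\cN$ and such $s$,
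\[
J(q^+)\le J(q)\le J^*+c\rho^2,\qquad
|E^+|\le(1-2s+cs|E|)\,|E|\le(1-s)|E|.
\]
\end{lemma}

\begin{proof}
Take $\rho_0$ so small that $|\theta|\le\theta_0/2$ on $\cN$. Then $Y\in\cB$ by
Lemma~\ref{lem:limit}. All estimates below take place in a fixed compact
neighborhood of $\cB\times\{|\theta|\le\theta_0\}$ on which $\hat Z\succ0$. The
constants are therefore uniform for small $\rho_0$ and $s_1$. In particular,
$J-J^*=\rho^2\varphi_J\le c\rho^2$.

By \eqref{eq:small}, both $L$ and $L^+$ are close to $L^*$. So \eqref{eq:klein}
gives $\Sigma^+-\Sigma=O(s|E|^2)$, and hence
\begin{equation}\label{eq:Eplus}
E^+=(1-2s)E+O(s|E|^2).
\end{equation}
This proves the bounds on $|E^+|$ and shows that $E^+\ne0$. The ratio
$\lambda:=\rho^+/\rho$ is less than $1$ and satisfies
\[
\lambda^4=1-s+O(s^2+s\rho),\qquad \lambda^{-1}=1+s/4+O(s^2+s\rho).
\]

Express $q^+$ in the \emph{old} scale $\rho$. By \eqref{eq:scale}, its
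coordinates are $(Y+sv,\tilde\theta)$, where
\[
v=-(\partial_Y^2\varphi)^{-1}\partial_Y\varphi_J=O(1),\qquad
\tilde\theta=\bigl(\rho,\rho^{-2}(\Sigma^+-\Sigma^*)\bigr)=\theta+O(s\rho).
\]
For small $s_1$ we have $\hat Z(Y+sv,\theta)\succeq\hat Z(Y,\theta)/2$, that is,
$X^+-\Sigma\succeq Z/2$. By Lemma~\ref{lem:descent}, $q^+\in\cD'$ and
$J(q^+)\le J(q)$. Since $\mu^+=\lambda^4\rho^4$, Taylor's theorem yields
\begin{align*}
[\rho^{-1}\zeta_1^+\ \ \zeta_2^+]
&=(\partial_Y\varphi_J+\lambda^4\partial_Y\varphi_\beta)(Y+sv,\tilde\theta)\\
&=g+s\,\partial_Y^2\varphi\,v-s\,\partial_Y\varphi_\beta+O(s^2+s\rho)\\
&=(1-s)g+O(s^2+s\rho).
\end{align*}
By \eqref{eq:g}, $g^+$ is obtained from the left side by multiplying its first
block by $\lambda^{-1}$. Hence
\[
|g^+|\le(1-s/2)|g|+cs(s+\rho).
\]
Choosing $c(s_1+\rho_0)\le\epsilon/2$ gives $|g^+|<\epsilon$, so $q^+\in\cN$.
\end{proof}

We can now assemble the pieces.

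\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Entering $\cN$.} Fix $\bar q\in\cU$. Along the flow from $\bar q$,
Lemma~\ref{lem:flow} and \eqref{eq:g} give $\rho\to0$ and
$|g|=O((1+\tau)e^{-3\tau/4})$. So the flow lies in the open set $\cN$ at some
time $T$.

Algorithm~\ref{alg} is Euler's method for this smooth vector field on $\cD'$,
and Euler's method converges uniformly on bounded time intervals. Put
$t_*=\lceil T/s\rceil$. For all $q_0$ near $\bar q$ and all small $s$, the
iterates $q_0,\dots,q_{t_*}$ therefore lie in a fixed compact subset of $\cD'$,
and $q_{t_*}\in\cN$. On that compact set, Lemma~\ref{lem:descent} applies for
small $s$. Covering $\cU$ by finitely many such neighborhoods gives a common
$s_0\le\min(s_1,1/2)$ and a common bound on $st_*$. By Lemma~\ref{lem:trap}, for
every $s\in(0,s_0)$ all iterates lie in $\cD'$, and $J(q_t)$ is nonincreasing.

\emph{The rate.} Lemma~\ref{lem:trap} gives $\sum_{t\ge t_*}s|E_t|\le|E_{t_*}|$.
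Its sharper bound on $|E^+|$ then gives $|E_t|\le ce^{-2s(t-t_*)}$ for
$t\ge t_*$. Hence $J(q_t)-J^*\le c|E_t|^{1/4}\le ce^{-st/2}$. For $t<t_*$ the
same bound holds after enlarging $c$, since $st_*$ is bounded.

\emph{Remaining in $\cM$.} The set $\cM$ is the complement in $\cD'$ of the zero
set of a real-analytic function $\omega$. Namely, $\omega$ is $\det\Gamma$ times
the Gram determinants of the controllability and observability matrices of
$\kappa(q)$. For fixed $q_0$ and $t$, the map $s\mapsto\omega(q_t)$ is
real-analytic on $[0,s_0)$. At $s=0$ it equals $\omega(q_0)\neq0$, so its zeros
are isolated. The union of these zero sets over $t$ is countable. For every
other $s$, all iterates lie in $\cM$. Lemma~\ref{lem:chart} then shows that
$\K_t\in\tC_n^{\min}$ and $J(\K_t)=J(q_t)$.

\emph{Controllable $\K^*$.} Now $Z^*\succ0$, and $\Delta_t=\rho_tY_t\to0$ since
$Y_t\in\cB$. Let $H^*\succ0$ be the Hessian of
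$\Delta\mapsto|R^{1/2}\Delta(Z^*)^{-1/2}|^2$. By \eqref{eq:gap} and
\eqref{eq:small},
\[
\partial_zJ=H^*\Delta+O(|\Delta|^2+|E|^2),\qquad H=H^*+O(|\Delta|+\mu).
\]
Put $a=|\Delta|+|E|$. Then $\Delta^+=(1-s)\Delta+o(a)$. Together with
\eqref{eq:Eplus}, this gives $\limsup a_{t+1}/a_t\le1-s$. Finally,
$|q_t-q^*|=O(a_t)$, the map $\kappa$ is smooth near $q^*$, and
$\kappa(q^*)=\K^*$.
\end{proof}

The exceptional step sizes, which depend on $q_0$, do not interrupt the
recursion. For them, $q_t$ is still defined and $J(q_t)$ obeys the same bound.
The only loss is that some iterates lie in $\cD'\setminus\cM$, where $\kappa$
need not be minimal or stabilizing.

\subsection{Reach and limitation of descent in the KM metric}\label{sec:km}

We return to the original update \eqref{eq:km}. Let $J_\red$ be the infimum of
$J$ over stabilizing controllers of order less than $n$. Order zero means $u=0$,
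and $\inf\emptyset=\infty$. By backtracking we mean the rule of \cite{km}. Given
$\bar s>0$ and $\alpha,\gamma\in(0,1)$, it takes the first step among
$\bar s,\alpha\bar s,\alpha^2\bar s,\dots$ for which
\begin{equation}\label{eq:armijo}
\K^+\in\tC_n^{\min},\qquad
J(\K^+)\le J(\K)-\gamma s\|\nabla^{\KM}J(\K)\|_{\KM}^2.
\end{equation}

\begin{theorem}\label{thm:km}
\begin{itemize}
\item[(a)] The controller $\K^*$ is minimal if and only if $J^*<J_\red$. In that
case, the kernel of the Hessian of $J$ at $\K^*$ is the tangent space of its
orbit.
\item[(b)] Let $\K_0\in\tC_n$ satisfy $J(\K_0)<J_\red$. Under \eqref{eq:km}, with
backtracking or with any sufficiently small constant step, the orbits $[\K_t]$
converge to $[\K^*]$ at a linear rate.
\item[(c)] Let $A=-1$, $B=C=Q=R=W=V=1$ and $c_2=c_3$. Then
$J^*=6\sqrt2-8<1/2=J_\red$. The stabilizing controllers with $B_\K C_\K>0$ form
an open set on which $\inf J=1/2$. Every sequence \eqref{eq:km} in
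$\tC_1^{\min}$ that starts in this set has $J(\K_t)>1/2$ for all $t$, whatever
the step sizes.
\end{itemize}
\end{theorem}

Part (c) covers both weight choices tested in \cite{km}. It shows that the level
in (b) cannot be raised in general. By contrast, Algorithm~\ref{alg} converges
from almost every controller in that open set. Parts (a) and (b) rest on the
following compactness property.

\begin{lemma}\label{lem:compact}
Let $\K_j$ be minimal stabilizing controllers of order at most $k$, with
$J(\K_j)\to\bar J<\infty$. There is a minimal stabilizing controller $\K_\infty$
of order at most $k$ with $J(\K_\infty)\le\bar J$ and the following property. If
its order is $k$, then a subsequence of $\K_j$ converges to $\K_\infty$ after
similarities.
\end{lemma}

\begin{proof}
Let $(A',B',C')$ be minimal of order $r$, and let $N=(\sigma I-A')^{-1}$ for a
real $\sigma$ that is not a pole. The Taylor coefficients of
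$C'(\lambda I-A')^{-1}B'$ in powers of $\sigma-\lambda$ are $C'N^{i+1}B'$. These
are the Markov parameters of the minimal triple $(N,NB',C')$, so their block
Hankel matrix has rank $r$. A bound on this rank passes to limits of functions
that converge uniformly on a disc around $\sigma$.

By (F3), the parameters $\Upsilon_j$ are bounded in $\mathcal H_2$ and have
bounded McMillan degree. A subsequence converges weakly, and hence locally
uniformly on the open right half-plane. Its limit satisfies
$\|\Upsilon_\infty\|^2_{\mathcal H_2}\le\bar J-J^*$. By the rank bound and
Kronecker's theorem, $\Upsilon_\infty$ is rational. Let $\K_\infty$ be a minimal
realization of the controller that (F3) assigns to $\Upsilon_\infty$. It is
stabilizing and has cost at most $\bar J$.

Take $\sigma>0$ so large that $\mathbf M$ is analytic and
$I-\mathbf M_{22}\Upsilon_\infty$ is invertible at $\sigma$. The controller
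transfer functions then converge uniformly on a disc around $\sigma$, so
$\K_\infty$ has order at most $k$.

Suppose its order is $k$. Some $k\times k$ submatrix of the limiting Hankel
matrix is invertible, and it stays so for large $j$. The Ho--Kalman construction
based on this submatrix gives minimal realizations of the Markov parameters that
depend continuously on finitely many of them. So the triples
$(N_j,N_jB_{\K_j},C_{\K_j})$ converge, after similarities, to the triple of
$\K_\infty$. The limit of $N_j$ is invertible, so the controllers converge as
well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:km}]
Passing to a minimal realization preserves stability and cost. Thus every
$\K\in\tC_n$ with $J(\K)<J_\red$ is minimal.

(a) If $J^*<J_\red$, this shows that $\K^*$ is minimal. If $J^*=J_\red$, then
Lemma~\ref{lem:compact} with $k=n-1$ yields an optimal controller of order less
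than $n$. By (F3), it has the transfer function of $\K^*$, so $\K^*$ is not
minimal.

Suppose that $\K^*$ is minimal. Controllability gives $Z^*\succ0$. By
Lemma~\ref{lem:chart}, the pair $(\Delta,\delta L)$ with $\delta L=L-L^*$ is
then a chart of $\cC_n^{\min}$ around $[\K^*]$. Observability of $\K^*$ is
equivalent to that of $(A-L^*C,G^*)$, so $\Gamma(q^*)\succ0$. By \eqref{eq:gap}
and \eqref{eq:sand},
\[
J-J^*=\tr\bigl(R\Delta(Z^*)^{-1}\Delta^\T\bigr)
+\tr\bigl(\delta L^\T\Gamma(q^*)\,\delta L\,V\bigr)
+O\bigl(|\Delta|^3+|\delta L|^3\bigr).
\]
The Hessian on the quotient is therefore positive definite. The quotient map is
a submersion whose fibers are the orbits, which gives the claim about the
kernel.

(b) By Lemma~\ref{lem:compact} with $k=n$, the set
$\cS=\{[\K]\in\cC_n^{\min}:J(\K)\le J(\K_0)\}$ is compact. Choose a compact set
of representatives in the open set $\tC_n^{\min}$. By Taylor's theorem, there is
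$s'>0$ such that \eqref{eq:armijo} holds at these representatives for all
$s\le s'$. By similarity invariance, it holds on their whole orbits. So
backtracking returns steps of size at least $\min(\bar s,\alpha s')$. With
either step rule, the iterates stay in $\cS$.

By (F2) and (F3), $[\K^*]$ is the only stationary point in $\cS$. By (a), it is
a nondegenerate minimum. Compactness now gives
$\|\nabla^{\KM}J\|_{\KM}^2\ge c(J-J^*)$ on $\cS$. With \eqref{eq:armijo}, the
gap $J(\K_t)-J^*$ decays geometrically. Hence $[\K_t]\to[\K^*]$, and the
expansion in (a) shows that the distance also decays geometrically.

(c) Here $P^*=\Sigma^*=\sqrt2-1$, which gives the value of $J^*$. The input
$u=0$ has cost $1/2$.

Consider the linear involution $\iota$ that exchanges $B_\K$ and $C_\K$. It
preserves the transfer function, and hence $J$. It transposes $A_\cl$, exchanges
$B_\cl$ with $C_\cl$, and exchanges $W_c$ with $W_o$. Since $c_2=c_3$, it is an
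isometry of the KM metric. At a fixed point of $\iota$, the gradient is
therefore also fixed by $\iota$. So \eqref{eq:km} preserves the subspace
$B_\K=C_\K$ for every step size. Each controller with $B_\K C_\K>0$ is similar
to one in this subspace. Consequently $B_\K C_\K>0$ at all later minimal
iterates.

For such a controller we may assume $B_\K=C_\K>0$. The off-diagonal entries of
$A_\cl$ are then positive, so $e^{\tau A_\cl}$ and the covariance \eqref{eq:cov}
are entrywise nonnegative. Thus $F=C_\K X_{21}\ge0$. The equation of $\cA$ reads
$X_{11}=1/2+F$, so $J\ge1/2+C_\K^2X_{22}>1/2$. Finally, $J\to1/2$ when $A_\K=-1$
and $B_\K=C_\K\to0$.
\end{proof}

\section{Conclusion and Future Directions}

We have given an explicit Riemannian structure on a full-measure part of the
controller orbit space, under which constant-step gradient descent solves the
LQG problem at a linear rate with no assumption on the optimal controller. For
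the KM metric, we reduced the hypotheses of \cite{km} to minimality and found
the sharp cost level below which convergence is guaranteed.

Some questions remain. The constants $s_0$ and $c$ in Theorem~\ref{thm:main}
depend on the plant and on the compact set of initial points, and we have not
bounded them explicitly. When $\K^*$ is uncontrollable, we prove convergence of
the cost only, and we claim no uniform stability margin. A line search for
Algorithm~\ref{alg} and a version driven by estimated second moments are natural
next steps.

\begin{thebibliography}{99}\small
\bibitem{fazel} M.~Fazel, R.~Ge, S.~Kakade, and M.~Mesbahi, ``Global convergence
of policy gradient methods for the linear quadratic regulator,'' in \emph{Proc.
ICML}, 2018.
\bibitem{tang} Y.~Tang, Y.~Zheng, and N.~Li, ``Analysis of the optimization
landscape of linear quadratic Gaussian (LQG) control,'' \emph{Math. Program.},
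vol.~202, pp.~399--444, 2023.
\bibitem{benign} Y.~Zheng, C.-F.~Pai, and Y.~Tang, ``Benign nonconvex landscapes
in optimal and robust control, Part I: Global optimality,'' arXiv:2312.15332.
\bibitem{zt} Y.~Zheng and Y.~Tang, ``No spurious local minima in full-order
linear quadratic Gaussian control,'' arXiv:2609.32875.
\bibitem{umen} J.~Umenberger, M.~Simchowitz, J.~C.~Perdomo, K.~Zhang, and
R.~Tedrake, ``Globally convergent policy search over dynamic filters for output
estimation,'' arXiv:2202.11659.
\bibitem{li} H.~Li, X.~Li, Y.-H.~Ni, and X.~Zhang, ``Policy optimization in the
linear quadratic Gaussian problem: A frequency domain perspective,''
arXiv:2508.17252.
\bibitem{sadamoto} T.~Sadamoto and T.~Tanaka, ``Policy gradient method for LQG
control via input-output-history representation: Convergence to
$O(\epsilon)$-stationary points,'' arXiv:2510.19141.
\bibitem{fallah} K.~Fallah, L.~F.~Toso, and J.~Anderson, ``On the gradient
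domination of the LQG problem,'' arXiv:2507.09026.
\bibitem{km} S.~Kraisler and M.~Mesbahi, ``Output-feedback synthesis orbit
geometry: Quotient manifolds and LQG direct policy optimization,''
arXiv:2403.17157.
\bibitem{scherer} C.~Scherer, P.~Gahinet, and M.~Chilali, ``Multiobjective
output-feedback control via LMI optimization,'' \emph{IEEE Trans. Automat.
Control}, vol.~42, pp.~896--911, 1997.
\bibitem{kleinman} D.~Kleinman, ``On an iterative technique for Riccati equation
computations,'' \emph{IEEE Trans. Automat. Control}, vol.~13, pp.~114--115, 1968.
\bibitem{abb} F.~Alvarez, J.~Bolte, and O.~Brahic, ``Hessian Riemannian gradient
flows in convex programming,'' \emph{SIAM J. Control Optim.}, vol.~43,
pp.~477--501, 2004.
\bibitem{giessler} A.~Gie{\ss}ler and S.~Hohmann, ``A lifted Hessian-Riemannian
gradient flow for LQR synthesis under passivity constraints,'' arXiv:2611.20757.
\bibitem{bl} D.~A.~Bayer and J.~C.~Lagarias, ``The nonlinear geometry of linear
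programming. I. Affine and projective scaling trajectories,'' \emph{Trans. Amer.
Math. Soc.}, vol.~314, pp.~499--526, 1989.
\bibitem{am} I.~Adler and R.~D.~C.~Monteiro, ``Limiting behavior of the affine
scaling continuous trajectories for linear programming problems,'' \emph{Math.
Program.}, vol.~50, pp.~29--51, 1991.
\bibitem{zdg} K.~Zhou, J.~C.~Doyle, and K.~Glover, \emph{Robust and Optimal
Control}. Prentice Hall, 1996.
\end{thebibliography}

\end{document}
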